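# Generators and centres of the W-algebras of type A centralizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Molev and Suh attached an affine W-algebra $W^k(\lambda,\mu)$ and a finite W-algebra $U(\lambda,\mu)$ to a pair of partitions, and proved that free generators exist. We construct such generators explicitly for all $\lambda,\mu,k$ by a quantum form of Drinfeld–Sokolov gauge fixing. For a family containing every $W^k(\mathfrak{gl}_N,f)$, we also give a one-line normally ordered recursion. Finally, we determine the centre of $U(\lambda,\mu)$, and the centre of $W^k(\lambda,\mu)$ at every level.

## 1. Introduction

Let $\mathfrak a\subset\mathfrak{gl}_N$ be the centralizer of a nilpotent matrix with Jordan blocks $\lambda_1\le\dots\le\lambda_n$, and let $\mu$ be a partition of $n$. For $\lambda=(1^N)$, the algebras $W^k(\lambda,\mu)$ and $U(\lambda,\mu)$ of [CMS] are the usual W-algebras of $\mathfrak{gl}_N$. The main structure theorem [CMS, Theorem 3.12, Corollary 3.13] says that $W^k(\lambda,\mu)$ has free generators with prescribed linear terms. It is an existence theorem, proved by a homological argument going back to [BT, KW].

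**Previous results.** To my knowledge, the best known results are the following.

* *Affine generators.* For $\lambda=(1^N)$, complete explicit generating sets are known for minimal [KW], rectangular (including principal) [AM] and subregular [GK] nilpotents. Ueda constructs some of the generators for other nilpotents [U]. For general $\lambda$, generators are known for $\mu=(n)$ [M2] and $\mu=(1^{n-2},2)$ [CMS].
* *Finite generators.* These are known for $\lambda=(1^N)$ and all $\mu$ [BK, DFV], and for general $\lambda$ with $\mu=(n)$ or $(1^{n-2},2)$ [CMS].
* *Centres.* These are known for $\lambda=(1^N)$ [Pr, A, AMo]. For general $\lambda$, one knows the centre of $U(\mathfrak a)$ [PPY, BB], its isomorphism with $U(\lambda,(n))$ [CMS], and the centre of $V^k(\mathfrak a)$ at the critical level $k=-N$ [AP, M1].

**New results.** Precise statements are in Section 2.

* **Theorem A** gives free generators of $W^k(\lambda,\mu)$ for all $\lambda,\mu,k$. They come from the unique solution of one ghost-free quadratic matrix equation, which is solved by an explicit finite iteration.
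* **Theorem B** gives a simpler recursion under a hypothesis on $(\lambda,\mu)$. It covers $W^k(\mathfrak{gl}_N,f)$ for every $f$, all Takiff algebras of $\mathfrak{gl}_n$ with every $\mu$, and every $\lambda$ with $\mu$ a hook.
* **Theorem C** gives PBW generators of $U(\lambda,\mu)$ for all $\lambda,\mu$.
* **Theorem D** determines all the centres. Away from the critical level, the centre of $W^k(\lambda,\mu)$ has exactly $N-n+1$ free generators. This appears to be new even for $V^k(\mathfrak a)$.

The classical model for Theorems A–C is [DS]. The operator $\mathcal B$ in Theorem A is modelled on the Sugawara operator $L_{-1}$ on a Weyl module, as in the Knizhnik–Zamolodchikov equation. Theorems B and C are analogues of the recursions in [BK, DFV]. Our use of Poisson centres follows [PPY, AMo].

## 2. Notation and statements

### 2.1. The algebras

Draw $\mu$ left-justified, with rows weakly increasing in length downwards, and number its boxes $1,\dots,n$ row by row. Let $\mu_{\max}$ be its largest part and $c(i)$ the column of box $i$. Write $i^+$ and $i^-$ for the right and left neighbours of $i$. A box is *terminal* if it has no right neighbour, and *initial* if it has no left neighbour. Terms involving nonexistent boxes are omitted. Put
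$$m_{ij}=\min(\lambda_i,\lambda_j),\qquad N_i=\sum_j m_{ij},\qquad \varepsilon=(k+N)/N .$$

The associative algebra $\mathfrak a=\bigoplus\mathfrak a_{ij}$ has basis $E_I=E_{ij}^{(r)}$, where $\lambda_j-m_{ij}\le r<\lambda_j$. Its product is $E_{ij}^{(r)}E_{hl}^{(s)}=\delta_{jh}E_{il}^{(r+s)}$, read as zero if $r+s\ge\lambda_l$.

Grade $\mathfrak a=\bigoplus\mathfrak a(d)$ by $\deg E_{ij}^{(r)}=c(j)-c(i)$. Put $\mathfrak n=\mathfrak a(>0)$ and $\mathfrak p=\mathfrak a(\le0)$, with projections $\pi_{\mathfrak n},\pi_{\mathfrak p}$. Let $\chi\in\mathfrak a^*$ be $1$ on each $E_{i,i^+}^{(\lambda_{i^+}-1)}$ and $0$ on the other basis vectors. Put
$$\mathfrak k=\{a\in\mathfrak p:\chi([\mathfrak n,a])=0\}.$$

Let $a_i$ be the coefficient of $E_{ii}^{(0)}$ in $a$. Define
$$\tau(a)=\operatorname{tr}_{\mathfrak a}(x\mapsto ax)=\sum_i N_ia_i,\qquad
\beta(a,b)=\operatorname{tr}_{\mathfrak a}(x\mapsto axb)=\sum_{i,j} m_{ij}a_ib_j .$$
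The form used in [CMS] is $(a|b)=(\tau(ab)-\beta(a,b))/N$. The vectors $E_{ii}^{(0)}$ occur in commutators only through differences $E_{ii}^{(0)}-E_{jj}^{(0)}$ with $\lambda_i=\lambda_j$. Hence $\beta([\mathfrak a,\mathfrak a],\mathfrak a)=0$.

We recall the complex of [CMS, §3]. It is $C=V^k(\mathfrak a)\otimes\mathcal F$, where $\mathcal F$ is generated by dual fermions $\phi^I$ ($E_I\in\mathfrak n$) and $\phi_y$ ($y\in\mathfrak n$). Its differential is $Q=\mathsf d_{(0)}$, where
$$\mathsf d=\sum_I\phi^I\big(E_I+\chi(E_I)\big)+\tfrac12\sum_{I,I'}:\!\phi^I\phi^{I'}\phi_{[E_{I'},E_I]}\!:.$$
Put $J_a=a+\sum_I:\!\phi^I\phi_{\pi_{\mathfrak n}[E_I,a]}\!:$ and
$$\kappa(a,b)=k(a|b)+\operatorname{tr}_{\mathfrak n}(\pi_{\mathfrak n}\operatorname{ad}a\;\pi_{\mathfrak n}\operatorname{ad}b).$$

The $J_y,\phi_y$ with $y\in\mathfrak n$ generate a subcomplex $C_+$ with cohomology $\mathbb C$. The $J_a$ with $a\in\mathfrak p$ generate the affine vertex algebra $V=V^\kappa(\mathfrak p)$. Together with the $\phi^I$ they generate a subcomplex $\widetilde C$, which is an affine vertex superalgebra. In it, $Q\phi^I$ is quadratic in the ghosts, and
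$$J_{a\,(0)}\phi^I=\sum_{I'}e^I([E_{I'},a])\,\phi^{I'},\tag{1}$$
$$QJ_a=\sum_{E_I\in\mathfrak n}\Big(:\!\phi^IJ_{\pi_{\mathfrak p}[E_I,a]}\!:-\chi([E_I,a])\phi^I+\kappa(E_I,a)\,\partial\phi^I\Big).\tag{2}$$
Here $e^I$ is the basis dual to $E_I$.

The W-algebra is $\mathcal W=W^k(\lambda,\mu)=H(C,Q)=\ker(Q|_V)$; the last equality also follows from Lemma 2 below. We identify $V$ with $U(t^{-1}\mathfrak p[t^{-1}])$. For $a\in\mathfrak a(j)$, the mode $a[-m]$ has *weight* $m-j$. Write $V[d]$ for the subspace of weight $d$.

### 2.2. Matrices

Let $\mathcal G$ and $\mathcal M$ be the spaces of $n\times n$ matrices with entries in
$$\mathcal G_{ij}=z^{\lambda_j-m_{ij}}\mathbb C[z]\big/z^{\lambda_j}\mathbb C[z],\qquad \mathcal M_{ij}=\mathbb C[z]/(z^{m_{ij}}).$$
For $g\in\mathcal G$ put $\tilde g_{ij}=z^{\lambda_i-\lambda_j}g_{ij}$. Then $\mathcal G$ is an algebra and $\mathcal M$ is a $\mathcal G$-bimodule: $Mg$ is the matrix product, and **$gM$ denotes the matrix product of $\tilde g$ and $M$**.

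The map $\psi(E_{ij}^{(r)})=z^{r+\lambda_i-\lambda_j}e_{ji}$ is an anti-isomorphism $\mathfrak a\to\mathcal G$. Identify $\mathcal M$ with $\mathfrak a^*$ by $e^I=z^{\lambda_j-1-r}e_{ij}$ for $E_I=E_{ij}^{(r)}$. On basis vectors one checks
$$\langle M\psi(y),a\rangle=\langle M,ay\rangle,\qquad \langle\psi(y)M,a\rangle=\langle M,ya\rangle .\tag{3}$$

Position $(i,j)$ has degree $c(i)-c(j)$, and a single subscript denotes a homogeneous component. Thus $\mathcal G_d=\psi(\mathfrak a(d))$ and $\mathcal M_d=\mathfrak a(-d)^*$. The functional $\chi$ is the matrix $F=\sum e_{i,i^+}\in\mathcal M_{-1}$.

The tensor $X=\sum_I E_I\otimes e^I$ has entries $X_{ij}=\sum_{s<m_{ij}}E_{ij}^{(\lambda_j-1-s)}z^s$. By (3), for $y\in\mathfrak a$,
$$(\operatorname{ad}y)X=\psi(y)X-X\psi(y).\tag{4}$$
Put $X^{\mathfrak p}=\sum_{d\ge0}X_d$. Let $J\in V\otimes\mathcal M$ be obtained from $X^{\mathfrak p}$ by replacing each $a$ with $J_a$.

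For scalars $b_i$, put $D(b)=\operatorname{diag}(b_iz^{\lambda_i-1})\in\mathcal M_0$. For $g\in\mathcal G$,
$$(D(b)g)_{ij}=b_iz^{\lambda_i-1}g_{ij},\qquad (gD(b))_{ij}=b_jz^{\lambda_i-1}g_{ij},\tag{5}$$
and both vanish unless $\lambda_i=\lambda_j$. In particular, $\tau=D(N_1,\dots,N_n)$ commutes with $\mathcal G$.

Let $\Sigma\subset\mathcal M_{\ge0}$ consist of the matrices supported on the following positions $(i,p)$:

* $i$ is terminal and $\operatorname{row}(p)\le\operatorname{row}(i)$;
* $p$ is initial and $\operatorname{row}(i)<\operatorname{row}(p)$.

**Lemma 1.** *The map $Y\mapsto[F,Y]$ is injective on $\mathcal G_{>0}$, and $\mathcal M_{\ge0}=[F,\mathcal G_{>0}]\oplus\Sigma$. The coefficients of the $\Sigma$-component of $X^{\mathfrak p}$ form a basis of $\mathfrak k$.*

*Proof.* We have
$$[F,Y]_{ip}=Y_{i^+p}-\tilde Y_{ip^-}.$$
Fix the rows of $i$ and $p$, and a degree $d\ge0$. We show that the entries of $[F,Y]$ outside $\Sigma$ can be prescribed freely and determine $Y_{d+1}$.

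Suppose $\operatorname{row}(p)\le\operatorname{row}(i)$. The map $(i,p)\mapsto(i^+,p)$ is a bijection from positions of degree $d$ outside $\Sigma$ to positions of degree $d+1$. Since $\lambda_p\le\lambda_i\le\lambda_{i^+}$, we have $\mathcal G_{i^+p}=\mathcal M_{ip}$. So we solve for $Y_{i^+p}$ from left to right.

Suppose $\operatorname{row}(i)<\operatorname{row}(p)$. The row of $p$ is at least as long as that of $i$, so $(i,p)\mapsto(i,p^-)$ is such a bijection. Since $\lambda_i\le\lambda_{p^-}\le\lambda_p$, the map $Y\mapsto\tilde Y$ identifies $\mathcal G_{ip^-}$ with $\mathcal M_{ip}$. So we solve for $Y_{ip^-}$ from right to left.

Finally, (3) shows that $\mathfrak k$ is the annihilator of $[F,\mathcal G_{>0}]$ in $\mathfrak p$. ∎

This also fills a gap in the proof of [CMS, Lemma 3.9]. That proof uses $E_{j-1,i}^{(\lambda_j-r-1)}$, which need not lie in $\mathfrak a$: take $\lambda=(1,1,2,2)$, $\mu=(2,2)$ and $(i,j,r)=(3,2,0)$.

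### 2.3. The theorems

Let $\mathfrak a$ act on $P=\mathcal G$ and $P=\mathcal M$ by $a\cdot v=v\psi(a)$. Let $V(P)=U(t^{-1}\mathfrak p[t^{-1}])\otimes P$ be the corresponding Weyl module over $V$.

For $u\in U(t^{-1}\mathfrak a[t^{-1}])$, let $\overline u\in V$ be its reduction modulo the right ideal $\mathcal J$ generated by
$$y[-m]+\delta_{m1}\chi(y)\qquad(y\in\mathfrak n,\ m\ge1).$$
Let $T$ be the derivation $a[s]\mapsto-s\,a[s-1]$. Define $\mathcal B:V(\mathcal G)\to V(\mathcal M)$ by
$$\mathcal B(u\otimes g)=\varepsilon\,Tu\otimes g\tau+\sum_{E_I\in\mathfrak a}\overline{u\,E_I[-1]}\otimes ge^I .$$

Call a pair $(K,W)$ *admissible* if
$$K\in1+\bigoplus_{d\ge1}V[d]\otimes\mathcal G_d\subset V(\mathcal G),\qquad W\in\bigoplus_{d\ge0}V[d+1]\otimes\Sigma_d .$$
For $W=\sum w\otimes M$, put $W_{(-1)}K=\sum M\,(w_{(-1)}K)$, where $w_{(-1)}$ acts in the Weyl module. Set
$$\mathcal R(K,W)=\mathcal BK+FK-W_{(-1)}K .$$

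**Theorem A.** *For all $\lambda,\mu,k$, the equation $\mathcal R(K,W)=0$ has a unique admissible solution. The coefficients of $W$ lie in $W^k(\lambda,\mu)$ and generate it freely.*

*To compute the solution, start from $(1,0)$. Use Lemma 1 to write $\mathcal R(K,W)=W'-[F,K']$ with $W'\in V\otimes\Sigma$ and $K'\in V\otimes\mathcal G_{>0}$. Replace $(K,W)$ by $(K+K',W+W')$ and repeat. The solution is reached in at most $2\mu_{\max}-1$ steps.*

For example, take $\lambda=(1,1,2,2)$ and $\mu=(2,2)$, and write $J_{ij}^{(r)}=J_{E_{ij}^{(r)}}$. The coefficient of $z$ in $W_{43}$ is
$$J_{43}^{(0)}+:\!J_{44}^{(0)}J_{33}^{(1)}\!:+:\!J_{44}^{(1)}J_{33}^{(0)}\!:-:\!J_{31}^{(0)}J_{13}^{(1)}\!:-:\!J_{42}^{(0)}J_{24}^{(1)}\!:-(k+6)\partial J_{33}^{(1)}-3\partial J_{44}^{(1)}.$$

For the next theorem, assume
$$\lambda_p\le\lambda_i\quad\text{whenever $i$ is not terminal and }c(p)\le c(i).\tag{M}$$
This holds for every $\mu$ if all parts of $\lambda$ are equal, in particular for $\lambda=(1^N)$. It holds for every $\lambda$ if $\mu$ is a hook. Put
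$$\alpha_i=\varepsilon N_i-\sum_{c(l)=c(i)}m_{il}.$$

**Theorem B.** *Assume (M). Put $Y_{ip}=\delta_{ip}$ for $c(p)\ge c(i)$. By induction on $c(i)$, for $c(p)\le c(i)$, form*
$$\tilde Y_{ip^-}+\sum_{c(j)\le c(i)}:\!J_{ij}Y_{jp}\!:-\;\alpha_iz^{\lambda_i-1}\partial Y_{ip}-\sum_{\substack{q\ \mathrm{terminal}\\ c(p)\le c(q)<c(i)}}:\!W_{qp}\tilde Y_{iq}\!:\pmod{z^{m_{ip}}}.\tag{6}$$
*Call this $W_{ip}$ if $i$ is terminal, and $Y_{i^+p}$ otherwise. Then, for every $k$, the coefficients of the $W_{ip}$ freely generate $W^k(\lambda,\mu)$.*

For $\lambda=(1^N)$, the variable $z$ and the tildes disappear, and $\alpha_i$ is $k+N$ minus the height of column $c(i)$.

For the finite algebra, identify
$$\mathcal Q=U(\mathfrak a)\big/U(\mathfrak a)\{y+\chi(y):y\in\mathfrak n\}$$
with $U(\mathfrak p)$. Then $U(\lambda,\mu)=\mathcal Q^{\operatorname{ad}\mathfrak n}$ is a subalgebra of $U(\mathfrak p)$. Put $\rho_i=\sum_{c(l)>c(i)}m_{il}$ and $B=X^{\mathfrak p}+D(\rho)$.

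**Theorem C.** *For any $\lambda,\mu$, define $Y_d\in U(\mathfrak p)\otimes\mathcal G_d$ and $W_d\in U(\mathfrak p)\otimes\Sigma_d$ by $Y_0=1$ and*
$$[F,Y_{d+1}]+W_d=\sum_{e=0}^dB_{d-e}Y_e-\sum_{e=1}^dY_eW_{d-e}\qquad(d\ge0).\tag{7}$$
*The coefficients of the $W_d$ lie in $U(\lambda,\mu)$, and their ordered monomials form a basis of it.*

Finally, put $\sigma_0=0$ and $\sigma_m=\lambda_n+\dots+\lambda_{n-m+1}$. For $\sigma_{m-1}<\ell\le\sigma_m$, let $S_\ell\in V^k(\mathfrak a)$ be Molev's vector, the coefficient of $x^{n-m}u^{\ell-m}$ in
$$\operatorname{cdet}\Big[\delta_{ij}(x+\lambda_iT)+\sum_rE_{ij}^{(r)}[-1]u^r\Big]\cdot1 .$$
Put $\mathcal E=\{\sigma_1+1,\dots,\sigma_{n-1}+1\}\subset\{1,\dots,N\}$.

**Theorem D.** *For all $\lambda$ and $\mu$:*

1. *The natural map $Z(U(\mathfrak a))\to Z(U(\lambda,\mu))$ is an isomorphism, and $U(\lambda,\mu)$ is free over its centre.*
2. *The centre of $W^{-N}(\lambda,\mu)$ is the differential polynomial algebra on the classes of $S_1,\dots,S_N$.*
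3. *For $k\ne-N$, the centre of $W^k(\lambda,\mu)$ is the differential polynomial algebra on the classes of the $N-n+1$ vectors $S_\ell$ with $\ell\notin\mathcal E$.*

## 3. Proof of Theorem A

Let $P$ be $\mathbb C$, $\mathcal G$ or $\mathcal M$. Let $\mathbb V(P)=U(t^{-1}\mathfrak a[t^{-1}])\otimes P$ be the Weyl module over $V^k(\mathfrak a)$, and put $C(P)=\mathbb V(P)\otimes\mathcal F$. Let $\widetilde C(P)$ be the $\widetilde C$-submodule generated by $P$. It is a subcomplex, because
$$Qv=\sum_I\phi^I_{(-1)}(E_I\cdot v)\qquad(v\in P).$$

Give $\mathcal G_d$ weight $-d$ and $\mathcal M_d$ weight $-d-1$. Give $\phi^I_{(-m)}$ weight $\deg E_I+m-1$. Then $Q$ and $\mathcal B$ preserve weight, and $\widetilde C(P)$ has finite-dimensional weight spaces.

Write $O(\nu)$ for the span of the vectors
$$x^1_{(-m_1)}\cdots x^s_{(-m_s)}v,\qquad m_i\ge1,\qquad \sum_i(2m_i-1)\ge\nu,$$
where the $x^i$ are among the generators $J_a,\phi^I$ of $\widetilde C$, and $v\in P$. For fixed $\sum m_i$ this is the PBW filtration, reindexed. Hence
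$$w\in O(\nu),\ v\in O(\nu'),\ s\ge0\quad\Longrightarrow\quad w_{(-1-s)}v\in O(\nu+\nu'+2s),\tag{8}$$
and the symbol of $w_{(-1-s)}v$ is the product of the symbols of $\partial^sw/s!$ and $v$.

**Lemma 2.** *The inclusion $\widetilde C(P)\subset C(P)$ is a quasi-isomorphism. The cohomology is concentrated in ghost degree zero, where $\widetilde C^0(P)=V(P)$. The symbols of the cocycles in $V(P)$ form the space $S(t^{-1}\mathfrak k[t^{-1}])\otimes P$.*

*Proof.* This is the standard argument, with coefficients. Consider the chain map
$$C_+\otimes\widetilde C(P)\to C(P),\qquad w\otimes v\mapsto w_{(-1)}v .$$
Filter $C(P)$ by the number of derivatives. This filtration is finite on each piece of the auxiliary grading in which $a,\phi_y,\partial$ have degree $1$ and $\phi^I,P$ have degree $0$. The associated graded space is the free supercommutative differential algebra on the $E_I,\phi_y,\phi^I$, tensored with $P$. There $a\mapsto J_a$ is an invertible change of variables. So $\widetilde C(P)$ is the Weyl module over $\widetilde C$, and the chain map is bijective. Since $H(C_+)=\mathbb C$, the inclusion is a quasi-isomorphism.

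By (2) and (8), $Q$ preserves $O(\nu)$. On symbols it acts trivially on $P$ and as the Koszul differential
$$J_{a\,(-m)}\mapsto-\sum_I\chi([E_I,a])\,\phi^I_{(-m)} .$$
By Lemma 1, the underlying map $\mathfrak p\to\mathfrak n^*$ is onto with kernel $\mathfrak k$. The Koszul cohomology is therefore $S(t^{-1}\mathfrak k[t^{-1}])\otimes P$, in degree zero. The filtration is finite on each weight space, so the remaining assertions follow. ∎

In particular, homogeneous elements of $\mathcal W$ that are congruent modulo $O(2)$ to a basis of $\mathfrak k[-1]$ generate $\mathcal W$ freely.

**Lemma 3.** *The operator $\mathcal B$ maps cocycles to cocycles.*

*Proof.* The map $\theta(g)=\varepsilon g\tau$ is an $\mathfrak a$-module map $\mathcal G\to\mathcal M$, so it extends to the Weyl modules. Define $\widehat{\mathcal B}:\mathbb V(\mathcal G)\to\mathbb V(\mathcal M)$ by
$$\widehat{\mathcal B}(u\otimes g)=Tu\otimes\theta g+\sum_I uE_I[-1]\otimes ge^I .$$
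We claim that
$$[\widehat{\mathcal B},y[s]]=-s\,y[s-1]\,\theta\qquad(y\in\mathfrak n,\ s\in\mathbb Z).\tag{9}$$

Since $\mathfrak n\subset[\mathfrak a,\mathfrak a]$, commuting $y[s]$ through a PBW monomial involves the level form only with first argument in $[\mathfrak a,\mathfrak a]$. So the operators $y[s]$ do not change if we replace the level by $\kappa'=k(\cdot|\cdot)+\varepsilon\beta$. At level $\kappa'$ we prove (9) for all $y\in\mathfrak a$.

Because $T$ is a derivation, the rule
$$y[s](v,v')=\big(y[s]v,\ y[s]v'-s\,y[s-1]\theta v\big)$$
makes $\mathbb V(\mathcal G)\oplus\mathbb V(\mathcal M)$ a module. Equation (9) says that $v\mapsto(v,\widehat{\mathcal B}v)$ is a module map. It holds for $s<0$ by definition. By the universal property of the Weyl module, it remains to check it on $g\in\mathcal G$ for $s\ge0$.

For $s=0$ this is (4), and for $s\ge2$ both sides vanish. For $s=1$ we have $y[1]\widehat{\mathcal B}g=gM$, where
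$$M=\sum_I\kappa'(y,E_I)e^I+\sum_I e^I\psi([y,E_I]).$$
By (3),
$$\langle M,a\rangle=\kappa'(y,a)+\operatorname{tr}_{\mathfrak a}(x\mapsto a[y,x])=\kappa'(y,a)+\tau(ay)-\beta(a,y)=\varepsilon\tau(ay).$$
Thus $y[1]\widehat{\mathcal B}g=y[0]\theta g$, which proves (9).

Extend $\widehat{\mathcal B}$ to $C(\mathcal G)$ as $\widehat{\mathcal B}\otimes1+\theta\otimes\partial$. The element $\mathsf d$ involves only $\mathfrak n$ and the ghosts. So (9) gives
$$[\widehat{\mathcal B},Q]=(\partial\mathsf d)_{(0)}\theta=0 .$$

Let $\pi:C(P)\to V(P)$ take the coefficient of the ghost vacuum and then reduce modulo $\mathcal J$. It has three properties.

* $\pi Q=0$. The part of $Q$ linear in the ghosts is $\sum_{I,s}\phi^I_{(s)}(E_I[-s-1]+\delta_{s0}\chi(E_I))$. Terms with $s<0$ create a ghost, and terms with $s\ge0$ map into $\mathcal J$. The cubic part preserves the auxiliary grading of $\mathcal F$. It cannot produce the vacuum, since $\mathcal F$ has no vector of auxiliary degree $0$ and ghost degree $-1$.
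* $\pi$ is the identity on $V(P)$. Indeed, every term of $J_{a\,(-m)}-a[-m]$ with $m\ge1$ has a ghost creation operator on the left.
* $\pi\widehat{\mathcal B}=\mathcal B\pi$. Indeed, $\mathcal J$ is a $T$-stable right ideal, and $\partial\mathcal F$ has no vacuum component.

Let $K\in V(\mathcal G)$ be a cocycle. By Lemma 2, $\widehat{\mathcal B}K$ is cohomologous to a cocycle $v\in V(\mathcal M)$. Then $v=\pi v=\pi\widehat{\mathcal B}K=\mathcal BK$. ∎

*Proof of Theorem A.* For $u\in O(\nu)$ we have $Tu\in O(\nu+2)$ and
$$\overline{u\,a[-1]}\equiv-\chi(a)u\pmod{O(\nu+1)}.$$
This is clear for $a\in\mathfrak p$. For $a\in\mathfrak n$, move the modes of $\mathfrak n$ to the left. Each commutator increases $\sum(2m_i-1)$ and produces a mode $b[-m]$ with $m\ge2$, which contributes no constant.

Suppose two admissible pairs differ by $(K',W')\in O(\nu)$. Since $K-1$ and $W$ lie in $O(1)$, the preceding congruence and (8) give
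$$\mathcal R(K+K',W+W')\equiv\mathcal R(K,W)+[F,K']-W'\pmod{O(\nu+1)}.\tag{10}$$
By Lemma 1, two solutions that agree modulo $O(\nu)$ therefore agree modulo $O(\nu+1)$. This proves uniqueness.

We have $\mathcal R(1,0)=J\in O(1)$. By (10), every admissible pair has $\mathcal R(K,W)\in O(1)$. As $\mathcal R(K,W)$ has weight zero, it lies in $\bigoplus_{d\ge0}V[d+1]\otimes\mathcal M_d$. So the iteration is well defined and preserves admissibility.

After $s$ steps, $\mathcal R\in O(s+1)$ by (10). Its coefficients have weight at most $\mu_{\max}$, whereas nonzero homogeneous elements of $V\cap O(2\mu_{\max})$ have larger weight. So $\mathcal R=0$ after $2\mu_{\max}-1$ steps.

To see that $QW=0$, construct a solution a second time, using only cocycles. By Lemma 2, choose a weight-zero cocycle $K\equiv1\pmod{O(1)}$, and take $W=0$. This pair is admissible.

Whenever $QK=0$ and $QW=0$, the vector $\mathcal R(K,W)$ is a cocycle. This follows from Lemma 3 and the fact that left multiplication by an element of $\mathcal M$ is an $\mathfrak a$-module map $\mathcal G\to\mathcal M$. By Lemma 2, the symbol of $\mathcal R(K,W)$ has coefficients in $S(t^{-1}\mathfrak k[t^{-1}])$. Decompose this symbol by Lemma 1. By Lemma 2, lift the two components to homogeneous cocycles $K'\in V(\mathcal G)$ and $W'\in\mathcal W\otimes\Sigma$.

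By (10), adding $(K',W')$ moves $\mathcal R$ one step deeper in the filtration. So we reach a solution with $QW=0$, and by uniqueness it is the solution found above.

Finally, $W$ is congruent modulo $O(2)$ to the $\Sigma$-component of $J$. Lemmas 1 and 2 give free generation. ∎

## 4. Proof of Theorem B

Under (M), we have $\mathcal G_{i^+p}=\mathcal M_{ip}$ whenever $i$ is not terminal and $c(p)\le c(i)$. So the left-to-right argument proves Lemma 1 with $\Sigma$ replaced by the space $\Sigma'\subset\mathcal M_{\ge0}$ of matrices supported on positions $(q,p)$ with $q$ terminal.

Multiply matrices over $\widetilde C$ using normally ordered products of coefficients. Let $Y\star W$ denote the same matrix product with the coefficients of $W$ placed on the left. With $A=D(\alpha)$, recursion (6) reads
$$[F,Y]=JY-A\,\partial Y-Y\star W,\qquad W\in V\otimes\Sigma'.\tag{11}$$

Put $\Psi=\sum_{E_I\in\mathfrak n}\phi^I\otimes\psi(E_I)$. We will prove
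$$(QJ)Y+J(\Psi Y)=\Psi(JY)+[F,\Psi]Y+((\partial\Psi)A)Y,\tag{12}$$
$$\Psi(Y\star W)-(\Psi Y)\star W=\partial\big((A\Psi-\Psi A)Y\big).\tag{13}$$

**Commuting factors.** Let $V_{<c}$ be generated by the $J_{ij}^{(r)}\in V$ with $c(i),c(j)<c$. By induction from (6), the coefficients of $Y_{jp}$ lie in $V_{<c(j)}$. Likewise, those of $W_{qp}-\sum_j:\!J_{qj}Y_{jp}\!:$ lie in $V_{<c(q)}$.

By (1), a ghost $\phi^I$ whose two boxes lie in columns $\ge c$ commutes with $V_{<c}$. So does $J_b$ if $b\in\mathfrak p\cap[\mathfrak a,\mathfrak a]$ involves only columns $\ge c$. Indeed, for a generator $J_a$ of $V_{<c}$ we have $[b,a]=0$ and $\kappa(b,a)=-\varepsilon\beta(b,a)=0$.

**Two contractions.** In $\widetilde C\otimes\mathcal M_{ij}$,
$$(J_{il})_{(0)}\Psi_{lj}=m_{jl}z^{\lambda_i-1}\Psi_{ij}\qquad\text{if }c(j)<c(l)\le c(i),\tag{14}$$
$$(\tilde\Psi_{il})_{(0)}J_{lj}=m_{jl}z^{\lambda_i-1}\Psi_{ij}\qquad\text{if }c(j)\le c(l)<c(i).\tag{15}$$
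To check these, pair the left sides with a basis vector $a\in\mathfrak a_{ij}$. By (1) and (3), only ghosts $\phi^I$ with $E_I\in\mathfrak a_{ji}$ occur. Their coefficients are, respectively,
$$\operatorname{tr}_{\mathfrak a_{jl}}(y\mapsto E_Iay),\qquad \operatorname{tr}_{\mathfrak a_{li}}(y\mapsto yaE_I).$$
Both traces vanish unless $a=E_{ij}^{(0)}$ and $E_I=E_{ji}^{(0)}$. In that case $\lambda_i=\lambda_j$, and both equal $m_{jl}$.

**Proof of (12).** Let $a\in\mathfrak a_{ij}\subset\mathfrak p$ be a basis vector. In each nonzero term $:\!\phi^IJ_b\!:$ of (2), both factors involve only columns $\ge c(j)$, and $b\in[\mathfrak a,\mathfrak a]$. Both factors thus commute with any coefficient $v$ of $Y_{jp}$. Hence
$$:\!(:\!\phi^IJ_b\!:)v\!:\;=\phi^I_{(-1)}J_{b\,(-1)}v=J_{b\,(-1)}\phi^I_{(-1)}v-\big(\partial(J_{b\,(0)}\phi^I)\big)_{(-1)}v .$$
The second equality is the commutator formula and holds for any $b\in\mathfrak p$.

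Now split $[E_I,a]=E_Ia-aE_I$. Use the middle expression for the first part and the last expression for the second. By (3) and (14), the quadratic terms of (2) contribute $\Psi(JY)-J(\Psi Y)$, together with
$$\Big(\sum_{c(j)<c(l)\le c(i)}m_{jl}\Big)\,z^{\lambda_i-1}:\!(\partial\Psi_{ij})Y_{jp}\!:$$
summed over $j$ in entry $(i,p)$. The $\chi$-terms of (2) contribute $[F,\Psi]Y$.

The coefficient $\kappa(E_I,a)$ vanishes unless $a=E_{ij}^{(0)}$ and $E_I=E_{ji}^{(0)}$. In that case, counting basis vectors of $\mathfrak n$ gives
$$\kappa(E_I,a)=\frac{kN_j}{N}+\sum_{c(l)>c(i)}m_{jl}+\sum_{c(l)<c(j)}m_{jl}.$$
The two derivative coefficients add up to $\alpha_j$. By (5), this proves (12).

**Proof of (13).** Entry $(i,p)$ of the left side is
$$\sum_{h,q}\big[(\tilde\Psi_{ih})_{(-1)},(W_{qp})_{(-1)}\big]\tilde Y_{hq}.$$
The commutator vanishes if $c(q)<c(h)$. Otherwise $Y_{hq}=\delta_{hq}$. So only the terms with $h=q$ and $c(q)<c(i)$ remain.

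By the commutation facts above and (15), the only nonzero nonnegative product of $\tilde\Psi_{iq}$ with $W_{qp}$ is
$$(\tilde\Psi_{iq})_{(0)}W_{qp}=\sum_{c(j)\le c(q)}m_{jq}z^{\lambda_i-1}:\!\Psi_{ij}Y_{jp}\!:.$$
Thus the entry equals
$$\sum_j\Big(\sum_{\substack{q\ \mathrm{terminal}\\c(j)\le c(q)<c(i)}}m_{jq}\Big)z^{\lambda_i-1}\,\partial\!:\!\Psi_{ij}Y_{jp}\!:.$$
Only terms with $\lambda_i=\lambda_j$ contribute, and for these
$$\alpha_i-\alpha_j=\sum_{c(l)=c(j)}m_{jl}-\sum_{c(l)=c(i)}m_{jl}.$$
By (M), $m_{jl}=m_{jl^+}=\lambda_j$ for every nonterminal $l$ with $c(l)\ge c(j)$. So this difference telescopes along rows to the inner sum over $q$. By (5), this proves (13).

**Conclusion.** Put $\eta=QY-\Psi Y\in\widetilde C\otimes\mathcal G_{>0}$. Apply $Q$ to (11) and subtract
$$[F,\Psi Y]=[F,\Psi]Y+\Psi\big(JY-A\,\partial Y-Y\star W\big).$$
By (12) and (13), the result is
$$[F,\eta]+Y\star QW=J\eta-A\,\partial\eta-\eta\star W .$$
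In degree $d$, this expresses $[F,\eta_{d+1}]+QW_d$ linearly through the $\eta_e$ with $e\le d$ and the $QW_e$ with $e<d$. By induction and Lemma 1 for $\Sigma'$, we get $\eta=0$ and $QW=0$.

Modulo $O(2)$, the matrix $W$ is the $\Sigma'$-component of $J$. So its coefficients generate $\mathcal W$ freely by Lemma 2. ∎

## 5. Proof of Theorem C

We prove by induction that, for $y\in\mathfrak a(h)$ with $h\ge1$,
$$(\operatorname{ad}y)Y_e=\psi(y)Y_{e-h},\qquad(\operatorname{ad}y)W_{e-1}=0.\tag{16}$$
Components of $Y$ and $W$ of negative degree are zero. Assume (16) for $e\le d$, and put $\gamma=\psi(y)$ and $f=d-h$. Entries of $X$ act on $\mathcal Q$ by left multiplication. By (4),
$$(\operatorname{ad}y)(X^{\mathfrak p}Y)_d=\gamma(X^{\mathfrak p}Y)_f+\sum_{j=1}^h(\gamma X_{-j}-X_{-j}\gamma)Y_{f+j}.\tag{17}$$

Left multiplication by $x\in\mathfrak n$ on $\mathcal Q$ equals $\operatorname{ad}x-\chi(x)$. Direct multiplication of matrices gives
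$$\sum_{E_I\in\mathfrak a(j)}e^I\psi(E_I)=D(\rho^{(j)}),\qquad \rho^{(j)}_i=\sum_{c(l)=c(i)+j}m_{il}.$$
Also $e^I\gamma\psi(E_I)=0$, because $\gamma$ has zero diagonal. By induction and (5), the last sum in (17) is therefore
$$[F,\gamma]Y_{f+1}+\gamma\sum_{j=1}^hD(\rho^{(j)})Y_f=[F,\gamma]Y_{f+1}+\big(\gamma D(\rho)-D(\rho)\gamma\big)Y_f .$$

Right multiplication by an invariant commutes with $\operatorname{ad}y$. So $\operatorname{ad}y$ sends the right side of (7) to
$$\gamma(BY-YW)_f+[F,\gamma]Y_{f+1}=\gamma[F,Y_{f+1}]+[F,\gamma]Y_{f+1}=[F,\gamma Y_{f+1}].$$
Lemma 1 now gives (16) for $e=d+1$.

Use the Kazhdan filtration, in which $\mathfrak a(-d)$ has degree $d+1$. Then $\operatorname{gr}\mathcal Q=S(\mathfrak p)=\mathbb C[\mathcal X]$, where $\mathcal X=-\chi+\mathfrak n^\perp\subset\mathfrak a^*$. The coefficients of $Y_{d+1}$ and $W_d$ have symbols of degree $d+1$. By Lemma 1, the linear parts of these symbols form a basis of $\mathfrak a(-d)$. So the symbols are global coordinates:
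$$\mathcal X\cong(1+\mathcal G_{>0})\times\Sigma .\tag{18}$$
By (16), $\mathfrak n$ acts by infinitesimal left translations on the first factor and trivially on the second. Hence
$$\mathbb C[\Sigma]\subset\operatorname{gr}U(\lambda,\mu)\subset\mathbb C[\mathcal X]^{\mathfrak n}=\mathbb C[\Sigma].$$
This proves the theorem. ∎

## 6. Proof of Theorem D

Let $\Phi_\ell\in S(\mathfrak a)$ be the top PBW symbol of $S_\ell$. We use three published results.

* **(F1)** The $S_\ell$ are central in $V^{-N}(\mathfrak a)$ [M1, Theorem 2.1]. The $\Phi_\ell$ freely generate $S(\mathfrak a)^{\mathfrak a}$ [BB, M1].
* **(F2)** The index of $\mathfrak a$ is $N$, and the nonregular locus in $\mathfrak a^*$ has codimension at least $2$. The $d\Phi_\ell$ are independent at regular points, and the $\Phi_\ell$ form a regular sequence [PPY, §§0.3–0.6]. (For $\lambda=(1^N)$ this is due to Kostant, and for $n=1$ it is trivial.)
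* **(F3)** Let $f_1,\dots,f_s$ be homogeneous elements of a positively graded polynomial ring, whose differentials are independent outside a set of codimension at least $2$. Then $\mathbb C[f_1,\dots,f_s]$ is algebraically closed in that ring [PPY, Theorem 1.1].

### 6.1. Central elements at every level

**Lemma 4.** *For $\ell\notin\mathcal E$, the vector $S_\ell$ is central in $V^k(\mathfrak a)$ for every $k$.*

*Proof.* The radical $\mathfrak r$ of $(\cdot|\cdot)$ is a Lie ideal. It contains $\sum_i E_{ii}^{(0)}$ and all $E_{ij}^{(r)}$ with $r>0$. The action of $\mathfrak a[t]$ on $U(t^{-1}\mathfrak r[t^{-1}])$ does not depend on $k$. By (F1), it suffices to show that $S_\ell$ lies in this subspace. This is clear for $S_1=\sum_i E_{ii}^{(0)}[-1]$.

Let $\sigma_{m-1}<\ell\le\sigma_m$. A monomial in the expansion of $S_\ell$ has at most $m$ factors $E_{ij}^{(r_j)}[-s]$. Their indices $j$ are distinct, $r_j\le\lambda_j-1$, and $\sum r_j=\ell-m$. If some $r_j$ is zero, then $\ell-m\le\sigma_{m-1}-(m-1)$. This forces $\ell=\sigma_{m-1}+1$, so $\ell\in\mathcal E\cup\{1\}$. ∎

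### 6.2. Poisson centres

Regard $\mathbb C[\Sigma]=\mathbb C[\mathcal X]^{\mathfrak n}$ as a Poisson subalgebra of $S(\mathfrak p)$. We also write $\Phi_\ell$ for its restriction to $\mathcal X$, which is homogeneous for the Kazhdan grading. The ring $\mathbb C[J_\infty\Sigma]$ of differential polynomials is a Poisson vertex algebra, with $u_{(s)}v=\delta_{s0}\{u,v\}$ for $u,v\in\mathbb C[\Sigma]$ and $s\ge0$.

**Lemma 5.** *Restriction to $\mathcal X$ is injective on $S(\mathfrak a)^{\mathfrak a}$, and the $\Phi_\ell$ form a regular sequence in $\mathbb C[\Sigma]$. The Poisson centres of $\mathbb C[\Sigma]$ and $\mathbb C[J_\infty\Sigma]$ are the polynomial rings on the $\Phi_\ell$ and on the $\partial^s\Phi_\ell$, respectively.*

*Proof.* Let $\xi\in\mathcal X$ have stabilizer $\mathfrak a_\xi$. By (18), $\mathfrak a_\xi\cap\mathfrak n=0$, so $\mathfrak a\cdot\xi+\mathfrak n^\perp=\mathfrak a^*$. Hence the coadjoint action map $\mathfrak a^\times\times\mathcal X\to\mathfrak a^*$ is smooth, where $\mathfrak a^\times$ is the group of units. In particular it is dominant, which gives injectivity.

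Smoothness also shows that a closed invariant subset of $\mathfrak a^*$ of codimension $c$ meets $\mathcal X$ in $(1+\mathcal G_{>0})\times Z$, where $Z\subset\Sigma$ has codimension at least $c$. Applied to the zero set of the $\Phi_\ell$, this gives the regular sequence. Applied to the nonregular locus, it shows that the regular points of $\mathcal X$ project onto an open set $\Sigma^\circ\subset\Sigma$ whose complement has codimension at least $2$.

Let $\xi\in\mathcal X$ be regular. Let $\mathfrak n^\omega$ be the orthogonal of $\mathfrak n$ for $\omega(a,b)=\xi([a,b])$. The cotangent space of $\Sigma$ at the image of $\xi$ is $\mathfrak n^\omega/\mathfrak n$, and the Poisson tensor is induced by $\omega$. Its kernel is $(\mathfrak n\oplus\mathfrak a_\xi)/\mathfrak n$. By (F2), the $d\Phi_\ell$ form a basis of this kernel.

Let $u_1,\dots,u_r$ be coordinates on $\Sigma$, and fix $q\ge0$. On the jet space $J_q\Sigma$, consider the vector fields $u_{i\,(s)}$ and the functions $\partial^s\Phi_\ell$ for $0\le s\le q$. We have
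$$u_{i\,(s)}\partial^pu_j=\frac{p!}{(p-s)!}\,\partial^{p-s}\{u_i,u_j\}\qquad(p\ge s),$$
and the left side is zero for $p<s$.

By block triangularity, at every point over $\Sigma^\circ$ these fields span a space of dimension at least $(q+1)(r-N)$. Likewise, the $(q+1)N$ differentials $d(\partial^s\Phi_\ell)$ are independent there. They annihilate the fields, so they span the annihilator.

A central function on $J_q\Sigma$ is killed by these fields, so it is algebraic over the $\partial^s\Phi_\ell$. By (F3) it is a polynomial in them. The case $q=0$ gives the assertion for $\mathbb C[\Sigma]$. ∎

*Proof of Theorem D(1).* The symmetrizations of the $\Phi_\ell$ freely generate $Z(U(\mathfrak a))$. Their images in $U(\lambda,\mu)$ are central and have Kazhdan symbols $\Phi_\ell$. The symbol of any central element is Poisson central. Lemma 5 and induction on degree give the isomorphism.

Since the $\Phi_\ell$ form a homogeneous regular sequence, $\mathbb C[\Sigma]$ has a homogeneous basis over $\mathbb C[\Phi_1,\dots,\Phi_N]$. Lifting it gives a basis of $U(\lambda,\mu)$ over its centre. ∎

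### 6.3. The affine centre

We use Li's filtration $\mathsf L^p$ of a vertex algebra $\mathcal V$ by the number of derivatives [Li]. It satisfies $(\mathsf L^p)_{(s)}\mathsf L^q\subset\mathsf L^{p+q-s}$ for $s\ge0$. The associated graded space is a Poisson vertex algebra, generated as a differential algebra by $R_{\mathcal V}=\mathcal V/\mathsf L^1$. From now on, a bar denotes the image in $R_{\mathcal V}$.

The algebra $R_C$ is the classical BRST complex. Setting the ghosts to zero and restricting to $\mathcal X$ defines a map $\operatorname{res}:R_C\to\mathbb C[\mathcal X]$. It induces an isomorphism $H^0(R_C)\cong\mathbb C[\mathcal X]^{\mathfrak n}$ [KS].

Under $\operatorname{res}$, the generators from Theorem A become homogeneous invariants whose linear parts form a basis of $\mathfrak k$. So they freely generate $\mathbb C[\Sigma]$. It follows that
$$R_{\mathcal W}=\mathbb C[\Sigma],\qquad \operatorname{gr}^{\mathsf L}\mathcal W=\mathbb C[J_\infty\Sigma].$$
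The second equality follows from free generation by comparing characters. The Poisson structures agree because $\mathcal W$ is a vertex subalgebra of $V$.

If $S_\ell$ is central in $V^k(\mathfrak a)$, its class in $\mathcal W$ is central and has symbol $\Phi_\ell$. The filtration is finite on each weight space. So (F1) and Lemma 5 prove **Theorem D(2)**.

For $k\ne-N$, we need the next term in the filtration.

**Lemma 6.** *Let $a\in\mathcal V$ be even, with $\bar a$ Poisson central. For $s\ge0$, the operator $a_{(s)}$ induces a derivation $D_s$ of $\operatorname{gr}^{\mathsf L}\mathcal V$ of degree $1-s$. For $b\in\mathcal V$,*
$$D_{s+1}\partial^s\bar b=(s+1)!\;\overline{a_{(1)}b},\qquad D_{s+1}\partial^p\bar b=0\quad(p<s).$$
*If $b$ is also even with $\bar b$ Poisson central, then $\overline{a_{(1)}b}$ depends only on $\bar a$ and $\bar b$.*

*Proof.* The element $\bar a$ is central in $\operatorname{gr}^{\mathsf L}\mathcal V$, so $a_{(s)}\mathsf L^p\subset\mathsf L^{p-s+1}$. This defines $D_s$. In the identity
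$$a_{(s)}(b_{(-1)}c)=b_{(-1)}a_{(s)}c+\sum_{j=0}^s\binom sj(a_{(j)}b)_{(s-1-j)}c,$$
the terms with $j<s$ lie one step deeper in the filtration. So $D_s$ is a derivation.

The two formulas follow from $[D_s,\partial]=sD_{s-1}$ and from $D_sR_{\mathcal V}=0$ for $s\ge2$. Finally, $\overline{a_{(1)}b}=D_1\bar b$ depends on $b$ only through $\bar b$, and skew-symmetry gives $\overline{a_{(1)}b}=\overline{b_{(1)}a}$. ∎

Define invariant polynomials on $\mathfrak a^*$ by $\Gamma_{\ell\ell'}(\xi)=(d_\xi\Phi_\ell\,|\,d_\xi\Phi_{\ell'})$. Choose $w_\ell\in\mathcal W$ with image $\Phi_\ell$ in $R_{\mathcal W}$.

**Lemma 7.** *In $R_{\mathcal W}$ we have $\overline{w_{\ell\,(1)}w_{\ell'}}=(k+N)\Gamma_{\ell\ell'}|_{\mathcal X}$. Moreover, $\det(\Gamma_{\ell\ell'})_{\ell,\ell'\in\mathcal E}$ restricts to a nonzero polynomial on $\mathcal X$.*

*Proof.* First work in $V^k(\mathfrak a)$. Let $\Phi_\ell$ and $\Phi_{\ell'}$ have degrees $m$ and $m'$. By the usual conformal grading, $\overline{S_{\ell\,(1)}S_{\ell'}}\in S(\mathfrak a)$ is homogeneous of degree $m+m'-2$.

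Treat $k$ as a variable of PBW degree $1$. Then $S_{\ell\,(1)}S_{\ell'}$ has PBW degree at most $m+m'-1$, and its top part is given by single contractions. So its image in $S(\mathfrak a)$ has degree at most one in $k$, and the coefficient of $k$ is $\Gamma_{\ell\ell'}$. By (F1) the image vanishes at $k=-N$. Hence
$$\overline{S_{\ell\,(1)}S_{\ell'}}=(k+N)\Gamma_{\ell\ell'}.\tag{19}$$

The images of $w_\ell$ and $S_\ell$ in $R_C$ are cocycles with the same restriction to $\mathcal X$, so they are cohomologous. Hence there is a cocycle $\hat w_\ell\in w_\ell+QC$ with the same image in $R_C$ as $S_\ell$. That image is Poisson central in $R_C$. Lemma 6 for $C$, together with (19), gives
$$\overline{\hat w_{\ell\,(1)}\hat w_{\ell'}}=(k+N)\Gamma_{\ell\ell'}.$$
The difference $\hat w_{\ell\,(1)}\hat w_{\ell'}-w_{\ell\,(1)}w_{\ell'}$ is a coboundary. Applying $\operatorname{res}$ proves the first assertion.

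Now take $\xi=\operatorname{diag}(x_1,\dots,x_n)\in\mathcal M$ with distinct nonzero constants $x_i$. For $g\in\mathcal G$ we have $[\xi,g]_{ij}=x_ig_{ij}-x_j\tilde g_{ij}$. For $i\ne j$, this is a unit times $g_{ij}$ if $\lambda_i\ge\lambda_j$, and a unit times $\tilde g_{ij}$ otherwise. So $\mathfrak a_\xi=\bigoplus_i\mathfrak a_{ii}$, which has dimension $N$. By (F2), the $d_\xi\Phi_\ell$ form a basis of this space.

On $\mathfrak a_\xi$, the quadratic form is
$$(a|a)=\frac1{2N}\sum_{i,j}m_{ij}(a_i-a_j)^2,$$
which has rank $n-1$. So $\Gamma(\xi)$ has rank $n-1=|\mathcal E|$. By Lemma 4 and (19), the rows and columns of $\Gamma$ outside $\mathcal E$ vanish. The remaining block therefore has nonzero determinant. This determinant is invariant, so its restriction to $\mathcal X$ is nonzero by Lemma 5. ∎

*Proof of Theorem D(3).* Let $k\ne-N$, and let $f$ be the symbol of a homogeneous central element of $\mathcal W$. By Lemma 5, $f$ is a polynomial in the $\partial^p\Phi_{\ell'}$. Suppose it involves some $\partial^s\Phi_{\ell'}$ with $\ell'\in\mathcal E$, and take $s$ maximal.

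For $\ell\in\mathcal E$, let $D_{s+1}$ be the derivation attached to $w_\ell$ by Lemma 6. It kills the symbols of central elements. In particular, it kills $f$ and, by Lemma 4, every $\partial^p\Phi_{\ell'}$ with $\ell'\notin\mathcal E$. Lemmas 6 and 7 give
$$0=D_{s+1}f=(s+1)!\,(k+N)\sum_{\ell'\in\mathcal E}\Gamma_{\ell\ell'}\,\frac{\partial f}{\partial(\partial^s\Phi_{\ell'})}\qquad(\ell\in\mathcal E).$$
The ring $\mathbb C[J_\infty\Sigma]$ is a domain, and this system has nonzero determinant. So all these partial derivatives vanish, contradicting the choice of $s$.

Thus $f$ is a differential polynomial in the $\Phi_\ell$ with $\ell\notin\mathcal E$. By Lemma 4, these are the symbols of the central classes $[S_\ell]$. Induction along the filtration, which is finite on each weight space, shows that these classes generate the centre as a differential algebra. Their derivatives are algebraically independent by Lemma 5. ∎
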